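\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ip}{\int_{\mathbb R}}
\newcommand{\bV}{\hat v}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title[Large-Amplitude Shocks with Capillarity]{On the Stability of Large-Amplitude Shocks in Isentropic Gas Dynamics with Capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q35, 35B35, 76L05}
\keywords{gas dynamics, shock wave stability, capillarity}

\begin{abstract}
We study shock layers of arbitrary amplitude in Slemrod's model of a viscous, capillary, isentropic gas with a decreasing convex pressure law. The layers are monotone exactly when the capillarity $d$ is at most an explicit value $d_*$. By means of a nonlocal energy estimate, we prove that every monotone shock is spectrally stable. We show that this is optimal: for each $r>1$ there is a decreasing convex pressure law having a shock with $d=rd_*$ and a positive eigenvalue. If also $p'''\le0$, as in an adiabatic gas, stability persists for $d\le4d_*$. In an adiabatic gas, all sufficiently strong shocks are stable for any given $d$. In each stable case we also prove nonlinear stability under small perturbations of zero mass.
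\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{slemrod}
\begin{split}
v_t-u_x&=0,\\
u_t+p(v)_x&=\Big(\frac{u_x}{v}\Big)_x-dv_{xxx},
\end{split}
\end{equation}
used by Slemrod \cite{Sl} to describe an isentropic gas with viscosity and capillarity in Lagrangian coordinates. Here $v>0$ is the specific volume, $u$ is the velocity, and the constant $d>0$ measures capillarity. Following Humpherys \cite{Hu}, we call a smooth pressure law \emph{ideal} if $p'<0<p''$, and \emph{adiabatic} if $p(v)=v^{-\gamma}$ with $\gamma\ge1$. All our pressure laws are ideal. Shock profiles of \eqref{slemrod} are monotone when $d$ is at most a threshold $d_*$, which depends on the shock, and they oscillate otherwise.

It was proved in \cite{Hu} that shocks of small amplitude are spectrally stable, and that a monotone shock of any amplitude has no positive real eigenvalue. Nonreal unstable eigenvalues were not excluded. Evans function computations in that paper indicated stability for $\gamma=1.4$, $d\le0.8$ and Mach numbers up to about $5$, and left open what happens for strong shocks and for strong oscillations.

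The later stability theorems known to us also concern weak shocks. Chen, He, \& Zhao \cite{CHZ} proved nonlinear stability under zero-mass perturbations, and Han, Kang, Kim, \& Lee \cite{HKKL} removed the condition on the mass. Folino, Lattanzio, \& Plaza \cite{FLP} extended the spectral result to variable viscosity and capillarity under a structural condition. Eun, Kang, \& Kim \cite{EKK} treated large perturbations when these two coefficients are suitably related.

More is known when $d=0$. Vasseur \& Yao \cite{VY} and He \& Huang \cite{HH} proved stability at every amplitude by combining the weighted estimate of Matsumura \& Nishihara \cite{MN} with the effective velocity of Shelukhin \cite{Sh} and Bresch \& Desjardins \cite{BD}. Their argument is our starting point. What we add is to replace the weight, which is a function, by the inverse of a second-order differential operator containing the capillary term. This leaves no error terms to be absorbed.

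Oscillatory shocks have been studied mostly for the scalar KdV--Burgers equation. Barker, Bronski, Hur, \& Yang \cite{BBHY} reduced stability to a spectral condition on a Schr\"odinger operator, which they verified on a range of parameters with computer assistance. Chen, Eun, Kang, \& Shen \cite{CEKS} gave an analytic proof for dispersion up to twice the monotone threshold. For higher powers of the nonlinearity, Pego, Smereka, \& Weinstein \cite{PSW} found unstable oscillatory profiles numerically.

We proceed as follows. Section \ref{prelim} collects the facts we need about profiles and about the eigenvalue problem. In Section \ref{spec}, we derive the energy estimate and prove that all monotone shocks are spectrally stable (Theorem \ref{monotone}). In Section \ref{osc}, we extend this to $d\le4d_*$ when $p'''\le0$ (Theorem \ref{four}), which covers the whole region computed in \cite{Hu}. We also treat strong adiabatic shocks with arbitrary $d$ (Theorem \ref{strong}). In Section \ref{unstable}, we construct unstable shocks with any prescribed ratio $d/d_*>1$ (Theorem \ref{counter}). Thus $d\le d_*$ is the exact range in which stability holds for every ideal gas. Section \ref{nonlinear} is devoted to nonlinear stability (Theorem \ref{nonlin}), and Section \ref{discussion} describes what remains open. No step relies on numerical computation.

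\section{Preliminaries}\label{prelim}

The material of this section is essentially contained in \cite{Hu}; see also \cite{FLP}. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R)$, and $\|\cdot\|_k$ for the norm of $H^k(\mathbb R)$.

\subsection{Shock Profiles}
In the frame of a shock with speed $s$, and after the scaling $(x,t,u)\to(-sx,s^2t,-u/s)$, system \eqref{slemrod} reads
\begin{equation}\label{moving}
\begin{split}
v_t+v_x-u_x&=0,\\
u_t+u_x+ap(v)_x&=\Big(\frac{u_x}{v}\Big)_x-dv_{xxx},
\end{split}
\end{equation}
with $a=1/s^2$. A shock profile is a stationary solution $(\bV,\hat u)$ with $\bV(\pm\infty)=v_\pm$ and $0<v_+<v_-$. The further scaling $(x,t,v,u)\to(v_-x,v_-t,v/v_-,u/v_-)$ replaces $d$ by $v_-^2d$ and preserves our classes of pressure laws, up to a constant factor absorbed in $a$. We therefore take $v_-=1$ throughout. Then $\hat u'=\bV'$ and
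\begin{equation}\label{profile}
d\bV''-\frac{\bV'}{\bV}+g(\bV)=0,\qquad g(v)=v-1+a\big(p(v)-p(1)\big),
\end{equation}
where $a$ is fixed by $g(v_+)=0$. The function $g$ is strictly convex, negative on $(v_+,1)$, and satisfies $g'(v_+)<0<g'(1)$. We set
\[
b(x)=\frac1{\bV(x)},\qquad c(x)=-ap'(\bV(x)),\qquad c_\pm=c(\pm\infty),
\]
so that $0<c_-<1<c_+$. The Mach number is $M=c_-^{-1/2}$, and we define
\[
\kappa=g'(1)=1-c_-,\qquad d_*=\frac1{4\kappa}=\frac{M^2}{4(M^2-1)}.
\]

\subsection{Classification of Profiles}

\begin{lemma}\label{profiles}
For each $v_+\in(0,1)$ and $d>0$ there is a profile, unique up to translation. It satisfies $\bV>v_+$ and approaches its end states exponentially. If $d\le d_*$, then $\bV'<0$ everywhere. If $d>d_*$, then $\bV-1$ changes sign infinitely often and has a last zero $x_1$, and $\bV'<0$ on $[x_1,\infty)$.
\end{lemma}

\begin{proof}
In the phase plane of \eqref{profile}, the point $(v_+,0)$ is a saddle and $(1,0)$ is a hyperbolic source. The energy $\frac d2(v')^2+\int_1^vg$ has derivative $(v')^2/v$. Followed backward, the branch of the stable manifold of the saddle lying in $v>v_+$ stays in the compact set where $v\ge v_+$ and the energy is at most $\int_1^{v_+}g$. By LaSalle's principle it tends to $(1,0)$. The other branch stays in $v<v_+$, since $v$ can have no local minimum there. This gives existence and uniqueness.

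Let $d\le d_*$, and let $\mu>0$ solve $d\mu^2-\mu+\kappa=0$. For large $x$ the profile lies in the triangle $v_+<v<1$, $-\mu(1-v)<v'<0$. On the side $v'=0$ we have $dv''=-g>0$. On the side $v'=-\mu(1-v)$, the inequalities $-g\le\kappa(1-v)$ and $1/v>1$ give
\[
d\big(v'+\mu(1-v)\big)'=\Big(\frac1v-d\mu\Big)v'-g<-(1-v)(\mu-d\mu^2-\kappa)=0.
\]
So the profile cannot leave the triangle as $x$ decreases.

If $d>d_*$, then $(1,0)$ is a focus, so $\bV-1$ changes sign infinitely often. On $(x_1,\infty)$ we have $v_+<\bV<1$, and every critical point there is a strict local minimum. Since $\bV\to v_+$, there is none. Finally $\bV'(x_1)\neq0$, because $(1,0)$ is an equilibrium.
\end{proof}

\subsection{Stability Problem}
The linearization of \eqref{moving} leads to the eigenvalue problem
\begin{equation}\label{lin}
\begin{split}
&\lambda v+v'-u'=0,\\
&\lambda u+u'-\big((c+b')v\big)'=(bu')'-dv'''.
\end{split}
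\end{equation}
As in \cite{Hu}, the shock is \emph{spectrally stable} if \eqref{lin} has no spectrum in $P=\{\R\lambda\ge0\}\setminus\{0\}$. If a limiting system at $x=\pm\infty$ has a solution proportional to $e^{ikx}$ with $k$ real, then $\mu=\lambda+ik$ satisfies
\[
\mu^2+\frac{k^2}{v_\pm}\,\mu+c_\pm k^2+dk^4=0,
\]
so that $\lambda\notin P$. By the standard theory \cite{He,ZH}, any spectrum in $P$ therefore consists of eigenvalues whose eigenfunctions decay exponentially together with their derivatives.

Since $\lambda\ne0$, integration of \eqref{lin} shows that such an eigenfunction has mean zero. We may thus pass to antiderivatives \cite{Go,MN}, again denoted $(v,u)$, which decay exponentially and satisfy
\[
\lambda v+v'-u'=0,\qquad \lambda u+u'-(c+b')v'=bu''-dv'''.
\]
The first equation gives $b'v'+bu''=(\lambda+\partial_x)(bv')$. Hence, in terms of the effective velocity $h=u-bv'$ of \cite{VY,HH}, the problem becomes
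\begin{subequations}\label{ep}
\begin{align}
&\lambda v+v'-h'=(bv')',\label{ep1}\\
&\lambda h+h'=cv'-dv'''.\label{ep2}
\end{align}
\end{subequations}
Eliminating $h$, we obtain
\begin{equation}\label{scalar}
(\lambda+\partial_x)^2v-(\lambda+\partial_x)(bv')'-(cv')'+dv''''=0.
\end{equation}
Conversely, a nonzero weak solution $v\in H^2$ of \eqref{scalar} lies in every $H^k$, and $(v',\lambda v+v')$ is then an eigenfunction of \eqref{lin}.

\section{Spectral Stability of Monotone Shocks}\label{spec}

We call a bounded Lipschitz function $m$ with $\inf m>0$ a \emph{weight} for the profile if, for some $\theta\in(0,1)$,
\begin{equation}\label{weight}
(c-m)^2\le2\theta\,b\,m'\qquad\text{almost everywhere}.
\end{equation}
In particular, a weight is nondecreasing.

\begin{lemma}\label{energy}
A shock that has a weight is spectrally stable.
\end{lemma}

\begin{proof}
The operator $K=m-d\partial_x^2$ is self-adjoint and positive, and it maps $H^2$ onto $L^2$. Let $(v,h)$ be a decaying solution of \eqref{ep} with $\R\lambda\ge0$, and put $z=K^{-1}h$. Pairing \eqref{ep1} with $v$ gives
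\[
\R\lambda\,\|v\|^2+\R\langle h,v'\rangle+\ip b|v'|^2=0.
\]
The right side of \eqref{ep2} is $Kv'+(c-m)v'$, so pairing that equation with $z$ gives
\[
\R\lambda\,\langle Kz,z\rangle+\R\langle h',z\rangle=\R\langle v',h\rangle+\R\ip(c-m)v'\bar z.
\]
Because $d$ is constant,
\[
\R\langle h',z\rangle=-\R\ip(mz-dz'')\bar z'=\frac12\ip m'|z|^2.
\]
Adding, we arrive at the identity
\begin{equation}\label{identity}
\R\lambda\big(\|v\|^2+\langle Kz,z\rangle\big)+\ip b|v'|^2+\frac12\ip m'|z|^2=\R\ip(c-m)v'\bar z.
\end{equation}
By \eqref{weight}, we have $|(c-m)v'z|\le\theta b|v'|^2+\frac12m'|z|^2$. Hence $v'=0$. It follows that $v=0$, and then $h=0$ by \eqref{ep1}.
\end{proof}

\begin{theorem}\label{monotone}
For every ideal pressure law, every monotone shock of \eqref{slemrod} has a weight and is spectrally stable, whatever its amplitude.
\end{theorem}

\begin{proof}
We have $c'=-ap''(\bV)\bV'>0$, so $m=c$ is a weight.
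\end{proof}

\begin{remark}
The proof uses nothing about $b$ beyond its positivity. It applies equally to monotone shocks when the viscous term is $(\nu(v)u_x)_x$ with $\nu$ smooth and positive. For $d=0$, identity \eqref{identity} with $m=c$ is the spectral form of the basic estimate in \cite{VY,HH}.
\end{remark}

\section{Oscillatory Shocks}\label{osc}

When $d>d_*$ the function $c$ is not monotone, and we must solve the Riccati inequality \eqref{weight}. That inequality implies that the Schr\"odinger operator $-\partial_xb\partial_x+c'/2$ is nonnegative, and it plays the part here of the spectral condition in \cite{BBHY}.

\subsection{Construction of a Weight}
Let $d>d_*$, and let $\ell>0$ be a scale to be chosen later. We put
\[
\epsilon=\frac1{\sqrt{d\kappa}}=2\sqrt{\frac{d_*}{d}},\qquad \tau=\sqrt{\frac\kappa d}\,(x-x_1),\qquad \eta=\frac{\bV-1}{\ell}.
\]
With dots for $\tau$-derivatives, \eqref{profile} becomes
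\[
\ddot\eta-\beta(\eta)\dot\eta+f(\eta)=0,\qquad \beta(\eta)=\frac\epsilon{1+\ell\eta},\qquad f(\eta)=\frac{g(1+\ell\eta)}{\kappa\ell}.
\]
The function $q(\eta)=1-f'(\eta)$ is decreasing, vanishes at $0$, and equals $(c-c_-)/\kappa$ along the profile. In particular $f(\eta)\ge\eta$. For $\tau\ge0$ we write $w=-\dot\eta>0$ and $w_0=w(0)$. There we have
\begin{equation}\label{last}
\dot w=\beta w-|f|,\qquad |f|\le|\eta|,\qquad \beta\ge\epsilon,\qquad\dot\beta>0.
\end{equation}
On this half-line $q$ increases from $0$ to $(c_+-c_-)/\kappa>1$. Let $\tau_2>0$ be the point where $q=1/2$, and define
\[
\Psi(\tau)=\int_{-\infty}^\tau\frac{q^2}{4\beta},\qquad H=\int_{-\infty}^0\frac\Psi\beta,\qquad T=\int_0^{\tau_2}\frac1\beta,
\]
all integrals being taken along the profile.

\begin{lemma}\label{riccati}
If $H<1/16$ and $4\Psi(0)(T+4)<1$, then the shock has a weight.
\end{lemma}

\begin{proof}
For $m=c_-+2\kappa n$, condition \eqref{weight} reads
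\begin{equation}\label{ric}
(n-q/2)^2\le\theta\beta\dot n.
\end{equation}
Both hypotheses remain true if $\beta$ is replaced by $\theta\beta$ in the definitions of $\Psi$, $H$ and $T$, provided $\theta<1$ is close to $1$. We make this replacement for the rest of the proof. For $\tau\le0$, set
\[
n=2\Psi+32\int_{-\infty}^\tau\frac{\Psi^2}{\theta\beta}.
\]
Then $0<n\le2\Psi+32H\Psi\le4\Psi$. Therefore $\theta\beta\dot n=q^2/2+32\Psi^2\ge2(q/2)^2+2n^2$, which implies \eqref{ric}.

For $\tau>0$, continue $n$ by solving $\theta\beta\dot n=n^2$. On $[0,\tau_2]$ we have $1/n\ge1/(4\Psi(0))-T>4$. Thus $n>q/2$ at $\tau=0$, while $n<1/4=q/2$ at $\tau=\tau_2$. Let $\tau_3$ be the first point of $(0,\tau_2)$ where $n=q/2$. Inequality \eqref{ric} holds on $[0,\tau_3]$, since $0\le q/2\le n$ there. For $\tau\ge\tau_3$ we take instead $n=q/2$, which is increasing and bounded.
\end{proof}

\subsection{Bounds on the Profile}
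Let $F$ and $B$ be the primitives of $f$ and $\beta$ that vanish at $\eta=0$. The usual energy and the Li\'enard energy,
\[
E=\tfrac12\dot\eta^2+F,\qquad \Lambda=\tfrac12(\dot\eta-B)^2+F,
\]
satisfy $\dot E=\beta\dot\eta^2\ge0$ and $\dot\Lambda=Bf\ge0$. Each increases from $0$ to $w_0^2/2$ as $\tau$ runs from $-\infty$ to $0$. Since $F\ge\eta^2/2$ for $\eta\ge0$, it follows that
\begin{equation}\label{tail}
F(\eta)\le w_0^2/2\quad\text{and}\quad\eta\le w_0\qquad\text{for }\tau\le0.
\end{equation}

\begin{lemma}\label{bounds}
Suppose that $|q|\le L|\eta|\le1/2$ and $\bV^2\le1/\sigma$ for all $\tau\le0$, where $0<\sigma\le3/4$. Then
\[
\Psi(0)\le\frac{L^2w_0^2}{8\sigma\epsilon^2},\qquad
H\le\frac{L^2w_0^2}{8\sigma^2\epsilon^2}\Big(\frac12+\frac{13}{12\epsilon^2}\Big),\qquad
T\le\frac{2|\eta(\tau_2)|}{\epsilon w_0}+\frac1{\epsilon^2}.
\]
\end{lemma}

\begin{proof}
Consider first $\tau\le0$. The values taken by $\eta$ fill an interval containing $0$, so integrating the bound on $q$ gives $f/\eta\ge3/4$ and $F\le\frac7{12}\eta^2$. Where $\eta<0$ we have $\beta\ge B/\eta\ge\epsilon$. Where $\eta>0$ we have $\sqrt\sigma\,\epsilon\le\beta\le B/\eta\le\epsilon$ and $f\ge\eta$. In both cases,
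\[
\beta^2\ge\sigma\epsilon^2,\qquad\beta Bf\ge\sigma\max(B^2,\epsilon^2\eta^2).
\]
Consequently
\[
\frac{\dot\eta^2}\beta\le\frac{\dot E}{\sigma\epsilon^2},\qquad\frac{B^2}\beta\le\frac{\dot\Lambda}\sigma,\qquad\frac{\eta^2}\beta\le\frac{\dot\Lambda}{\sigma\epsilon^2}.
\]
The last of these gives $\Psi\le L^2\Lambda/(4\sigma\epsilon^2)$, and so the bound on $\Psi(0)$. Next, $\dot\eta B/\beta$ is the derivative of a function of $\eta$, and $\eta$ vanishes at both $\tau=-\infty$ and $\tau=0$. Hence
\[
\int_{-\infty}^0\frac\Lambda\beta=\int_{-\infty}^0\frac{\frac12\dot\eta^2+\frac12B^2+F}{\beta}\le\frac{w_0^2}{2\sigma}\Big(\frac1{2\epsilon^2}+\frac12+\frac7{12\epsilon^2}\Big),
\]
which gives the bound on $H$.

On $[0,\tau_2]$ we have $f'\ge1/2$, so $|f|$ increases with $\tau$. As long as $|f|<\epsilon w_0$, \eqref{last} shows that $w\ge w_0$. Thus $\beta w+|f|\ge\epsilon w_0$ on the whole interval, and
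\[
\frac d{d\tau}\Big(2|\eta|-\frac w\beta\Big)=\frac{\beta w+|f|}\beta+\frac{w\dot\beta}{\beta^2}\ge\frac{\epsilon w_0}\beta.
\]
Integration yields $\epsilon w_0T\le2|\eta(\tau_2)|+w_0/\epsilon$.
\end{proof}

\subsection{Moderate Capillarity}

\begin{theorem}\label{four}
Let $p$ be ideal with $p'''\le0$. Then every shock with $d\le4d_*$ has a weight and is spectrally stable. In particular, in an adiabatic gas with $d\le1$, all shocks are spectrally stable.
\end{theorem}

\begin{proof}
By Theorem \ref{monotone} we may assume $d_*<d\le4d_*$, so that $\epsilon\ge1$. Choose $\ell$ so that $\eta(\tau_2)=-1/2$. The function $q$ is convex because $p'''\le0$, and it agrees with $-\eta$ at $\eta=0$ and at $\eta=-1/2$. Hence $|q|\le|\eta|$ for $\eta\ge-1/2$, and $q\ge|\eta|$ for $\eta\le-1/2$. For $\tau\ge0$, it follows that
\[
|f|\le|\eta|-\tfrac12\big(\eta^2-\tfrac14\big)_+\le\tfrac58.
\]
Since $\dot w(0)>0$ and $w\to0$, the maximum $w_{\max}$ of $w$ over $\tau\ge0$ is attained at a point where $w=|f|/\beta$. Evaluating there, we find
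\[
w_{\max}\le\tfrac58,\qquad\ell w_{\max}\le\ell|\eta|\bV=(1-\bV)\bV\le\tfrac14.
\]
As long as $w$ has been increasing, we have $|\eta|\le\tau w$, and so $\dot w\ge(1-\tau)w$ by \eqref{last}. Thus $w$ increases on $[0,1]$ and $w(1)\ge e^{1/2}w_0$. Since $e^{-1/2}<0.61$, we obtain
\[
w_0<\tfrac25,\qquad\ell w_0<0.153.
\]

Now let $\tau\le0$. By \eqref{tail}, we have $\eta<2/5$ and $\bV^2<1.153^2<4/3$. Moreover $F(-\frac12)\ge\frac18-\frac1{48}>w_0^2/2$, so $\eta>-1/2$. Lemma \ref{bounds} therefore applies with $L=1$ and $\sigma=3/4$, and gives
\[
H\le\frac{19}{54}w_0^2\le\frac{38}{675}<\frac1{16},\qquad4\Psi(0)(T+4)\le\frac23\big(w_0+5w_0^2\big)\le\frac45.
\]
Lemmas \ref{riccati} and \ref{energy} complete the proof. For the last assertion, note that an adiabatic law has $p'''<0$, and that $4d_*>1$.
\end{proof}

\subsection{The Strong-Shock Limit}

\begin{theorem}\label{strong}
In an adiabatic gas with any $d>0$, every shock with
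\[
M^2\ge1+(64d)^{(\gamma+3)/2}
\]
has a weight and is spectrally stable.
\end{theorem}

\begin{proof}
By Theorem \ref{four} we may assume $\epsilon<1$. Take $\ell=1$, so that
\[
q(\eta)=\frac{(1+\eta)^{-\gamma-1}-1}{M^2-1}.
\]
For $\tau\ge0$ we have $F\le\eta^2/2$ and $E\ge w_0^2/2$. Hence $w^2\ge w_0^2-\eta^2$, and letting $\tau\to\infty$ shows that $w_0\le1-v_+$. Therefore
\[
\frac12-\frac{w_0^2}2\ge E(\infty)-E(0)=\int_0^\infty\beta w^2\,d\tau\ge\epsilon\int_0^{w_0}\sqrt{w_0^2-y^2}\,dy\ge\frac{\epsilon w_0^2}2,
\]
and so $w_0^2\le1/(1+\epsilon)\le1-\epsilon/2$.

Let $\eta_0=-1+\epsilon/8$ and $L=q(\eta_0)/|\eta_0|$. By convexity, $|q|\le L|\eta|$ for $\eta\ge\eta_0$. Since $\epsilon^{-2}=d\kappa<d$, our hypothesis gives $M^2-1\ge(8/\epsilon)^{\gamma+3}$, whence $L\le\epsilon^2/56$. It follows that
\[
F(\eta_0)\ge\frac{\eta_0^2}2-\frac L6>\frac12-\frac\epsilon4\ge\frac{w_0^2}2.
\]
By \eqref{tail}, we have $\eta_0<\eta\le1$ for $\tau\le0$. Lemma \ref{bounds} now applies with $\sigma=1/4$. It gives $T+4\le7/(\epsilon^2w_0)$ and
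\[
H\le\frac{4L^2}{\epsilon^4}<\frac1{16},\qquad4\Psi(0)(T+4)\le\frac{14L^2}{\epsilon^4}<1.
\]
We conclude by Lemmas \ref{riccati} and \ref{energy}.
\end{proof}

\section{Unstable Shocks}\label{unstable}

We now show that Theorem \ref{monotone} cannot be improved without further assumptions on the pressure.

\begin{theorem}\label{counter}
For every $v_+\in(0,1)$ and every $r>1$, there is an ideal pressure law for which the shock with end states $1$ and $v_+$, and with capillarity $d=rd_*$, has a real eigenvalue $\lambda>0$.
\end{theorem}

Together with Theorem \ref{monotone}, this gives the following.

\begin{corollary}
Let $r>0$. Spectral stability holds for all ideal pressure laws and all shocks with $d\le rd_*$ if and only if $r\le1$.
\end{corollary}

We will change $p'$ abruptly just below the top of the last oscillation, so that the profile turns around there on a short length scale. On that scale viscosity is negligible, and the limiting problem is conservative with one negative direction. The mechanism resembles the instability of solitary waves \cite{PW}, which also underlies the examples in \cite{PSW}.

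\subsection{The Pressure Law}
Let
\[
\rho(v)=\frac{(v-v_+)(v-1)}v,\qquad D=\frac r{4(1-v_+)}.
\]
Note that $\rho'<1$, $\rho''>0$ and $\rho'(1)=1-v_+$. The equation
\begin{equation}\label{ref}
D\phi''-\frac{\phi'}\phi+\rho(\phi)=0
\end{equation}
is \eqref{profile} for $p(v)=1/v$ and $d=D$. Since $r>1$, its profile $\phi_*$ oscillates. Let $\phi_{\max}>1$ be the value of $\phi_*$ at its last critical point.

We claim that $(\phi_{\max},0)$ has an open neighborhood $\mathcal N$ in the phase plane with the following property:
\begin{equation}\label{noreturn}
\begin{gathered}
\text{if $\phi$ solves \eqref{ref}, $(\phi,\phi')(0)\in\mathcal N$ and $\phi'(0)>0$,}\\
\text{then $\phi(X)<\phi(0)$ for all $X<0$.}
\end{gathered}
\end{equation}
Indeed, the solution with data $(\phi_{\max},0)$ has $\phi''<0$ on some interval $[-X_0,0]$, and its energy $\frac D2(\phi')^2+\int_1^\phi\rho$ at $-X_0$ is less than $\int_1^{\phi(0)}\rho$. Both facts persist for nearby data. The first gives \eqref{noreturn} on $[-X_0,0)$. The second gives it for $X\le-X_0$, because the energy is nondecreasing in $X$.

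Translate $\phi_*$ so that $X=0$ lies slightly to the right of its last critical point, and write $v_0=\phi_*(0)$ and $W=-\phi_*'(0)>0$. We do this in such a way that $v_0>1$ and $(v_0,W)\in\mathcal N$. Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. For $0<\delta<1/2$, define
\begin{equation}\label{pdelta}
p_\delta(v)=-v+\delta^2\rho(v)+\frac{\delta^2}2\chi\Big(\frac{v-v_0}{\delta^2}\Big),\qquad d=\frac D{\delta^2}.
\end{equation}
Then $p_\delta'<-1+\delta^2+\frac12<0$ and $p_\delta''>0$, so $p_\delta$ is ideal. The shock from $1$ to $v_+$ has $a=1$ and $\kappa=\delta^2(1-v_+)$, and therefore $d=rd_*$. For $v\le v_0$ we have $g=\delta^2\rho$, so that \eqref{profile} is \eqref{ref} in the variable $X=\delta^2x$. We may thus take $\bV(x)=\phi_*(\delta^2x)$ for $x\ge0$.

Let $\xi=x/\sqrt d$ and $I=(-\pi\sqrt2,0)$.

\begin{lemma}\label{well}
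As a function of $\xi$, the coefficient $c$ converges to $1-\frac12\mathbf 1_I$ in $L^1+L^\infty$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Write $\bV=v_0+\delta y(\xi)$. Then $y(0)=0$, $y'(0)=-\sqrt D\,W$, and
\[
y''-\frac\delta{\sqrt D}\frac{y'}{\bV}+\delta\rho(\bV)+\frac\delta2\chi\Big(\frac y\delta\Big)=0.
\]
Since $|\delta\chi(y/\delta)-y_+|\le\delta$, the function $y$ converges in $C^1_{\rm loc}$ to the solution of $y''+\frac12y_+=0$ with the same data. This limit equals $-\sqrt{2D}\,W\sin(\xi/\sqrt2)$ on $I$, and it crosses zero transversally at both ends of $I$. So for small $\delta$ there is a zero $\xi_\delta\to-\pi\sqrt2$ of $y$ such that $y>0$ on $(\xi_\delta,0)$ and $y'(\xi_\delta)\to\sqrt D\,W$.

At $\xi_\delta$ we have $\bV=v_0$ and $d\bV/dX=y'/\sqrt D\to W$. By \eqref{noreturn}, $\bV<v_0$ for all $\xi<\xi_\delta$ when $\delta$ is small. Hence $\chi'(y/\delta)$ is supported in $[\xi_\delta,0]$, takes values in $[0,1]$, and tends to $1$ at each point of $I$. Since
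\[
c=1-\delta^2\rho'(\bV)-\tfrac12\chi'(y/\delta)
\]
and $\rho'$ is bounded on $[v_+,\infty)$, the lemma follows.
\end{proof}

\subsection{The Limiting Eigenvalue Problem}
From now on primes denote $\xi$-derivatives and all functions are real. For $\lambda=\mu/\sqrt d$, the weak form of \eqref{scalar} is that $A_\delta^\mu(v,\varphi)=0$ for all $\varphi\in H^2$, where
\[
A_\delta^\mu(v,\varphi)=\ip\Big[\mu^2v\varphi+2\mu v'\varphi+v''\varphi''+(c-1)v'\varphi'+\frac{\delta b}{\sqrt D}\,v'(\mu\varphi'-\varphi'')\Big].
\]
We have $0<b<1/v_+$ and $H^1\subset L^\infty$. By Lemma \ref{well}, these bilinear forms on $H^2$ converge in norm, uniformly for $0\le\mu\le1$, to
\[
A_0^\mu(v,\varphi)=\ip\big[\mu^2v\varphi+2\mu v'\varphi+v''\varphi''\big]-\frac12\int_Iv'\varphi'.
\]
Define
\[
e(v)=\frac1{\sqrt{2|I|}}\int_Iv',\qquad Q(v,\varphi)=\ip v''\varphi''-\frac12\int_Iv'\varphi'+e(v)e(\varphi).
\]
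Since $(\pi/|I|)^2=1/2$, the Poincar\'e--Wirtinger inequality for $v'$ on $I$ gives the first of the following bounds. The second comes from $\|v'\|^2\le\|v\|\|v''\|$:
\begin{equation}\label{Q}
Q(v,v)\ge\int_{\mathbb R\setminus I}(v'')^2,\qquad Q(v,v)-e(v)^2\ge\frac12\|v''\|^2-\frac18\|v\|^2.
\end{equation}
Thus for $0<\mu\le1$,
\[
A_0^\mu(v,v)+e(v)^2=\mu^2\|v\|^2+Q(v,v)\ge\frac{\mu^2}2\big(\|v\|^2+\|v''\|^2\big).
\]
By the Lax--Milgram theorem there is a unique $v_\mu\in H^2$, necessarily nonzero, with
\begin{equation}\label{LM}
A_0^\mu(v_\mu,\varphi)+e(v_\mu)e(\varphi)=e(\varphi)\qquad\text{for all }\varphi\in H^2.
\end{equation}
Set $R(\mu)=e(v_\mu)$. Taking $\varphi=v_\mu$, we see that $R(\mu)=\mu^2\|v_\mu\|^2+Q(v_\mu,v_\mu)$.

\begin{lemma}\label{sign}
We have $R(1)<1<R(\mu_0)$ for some $\mu_0\in(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{LM} and \eqref{Q}, $R(1)-R(1)^2=A_0^1(v_1,v_1)\ge\frac78\|v_1\|^2>0$. Hence $R(1)<1$.

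Suppose that $R\le1$ on all of $(0,1)$, and put $z_\mu=\mu v_\mu$. Then $\|z_\mu\|\le1$ and $Q(z_\mu,z_\mu)\le\mu^2$, so $z_\mu$ is bounded in $H^2$ by \eqref{Q}. Let $z$ be a weak limit along a sequence $\mu\to0$. As $Q$ is bounded and nonnegative, $Q(z,z)=0$. By \eqref{Q}, $z''=0$ off $I$, and hence $z=0$ off $I$. In particular $e(z)=0$, and $z'$ vanishes at the ends of $I$. Equality holds in the Poincar\'e--Wirtinger inequality, so $z'$ is a multiple of $\cos(\xi/\sqrt2)$ on $I$. Therefore $z=0$.

Now \eqref{LM} says that
\[
e(\varphi)=\mu\langle z_\mu,\varphi\rangle+2\langle z_\mu',\varphi\rangle+Q(v_\mu,\varphi).
\]
The first two terms tend to zero along our sequence, and $Q(v_\mu,v_\mu)\le1$. By the Cauchy--Schwarz inequality for $Q$, we get $e(\varphi)^2\le Q(\varphi,\varphi)$, that is,
\[
\frac12\int_I(\varphi')^2\le\ip(\varphi'')^2\qquad\text{for all }\varphi\in H^2.
\]
Take $\varphi(\xi)=N\psi(\xi/N)$, where $\psi\in C_c^\infty$ and $\psi'=1$ near $0$. For large $N$ the left side equals $|I|/2$, while the right side is $O(1/N)$. This is a contradiction.
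\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For small $\delta$, the form $A_\delta^\mu(v,\varphi)+e(v)e(\varphi)$ is coercive on $H^2$, uniformly in $\mu\in[\mu_0,1]$. So \eqref{LM}, with $A_\delta^\mu$ in place of $A_0^\mu$, has a unique solution $v_{\delta,\mu}$. The function $R_\delta(\mu)=e(v_{\delta,\mu})$ is continuous, and it converges uniformly to $R$ as $\delta\to0$. By Lemma \ref{sign}, for small $\delta$ there is $\mu\in(\mu_0,1)$ with $R_\delta(\mu)=1$. Then $v_{\delta,\mu}\ne0$ and $A_\delta^\mu(v_{\delta,\mu},\cdot)=0$. Hence $\lambda=\mu/\sqrt d>0$ is an eigenvalue of \eqref{lin}.
\end{proof}

\begin{remark}
Only the values of $p_\delta$ on the range of the profile matter. By modifying $p_\delta$ for large $v$ and adding a constant, we can arrange that it decreases from $+\infty$ to $0$. Since the eigenvalue is real, the theorem also shows that monotonicity cannot be dropped from \cite[Theorem 4.1]{Hu}.
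\end{remark}

\section{Nonlinear Stability}\label{nonlinear}

Identity \eqref{identity} has a counterpart in the time domain. Once it is available, nonlinear stability follows along the lines of \cite{MN,HH}.

\begin{theorem}\label{nonlin}
Suppose that the shock has a weight, as is the case in Theorems \ref{monotone}, \ref{four} and \ref{strong}. If $\|V_0\|_3+\|U_0\|_2$ is sufficiently small, then \eqref{moving} has a global solution $(v,u)=(\bV+V_x,\hat u+U_x)$ with $(V,U)|_{t=0}=(V_0,U_0)$ and
\[
\sup_{t\ge0}\big(\|V\|_3^2+\|U\|_2^2\big)+\int_0^\infty\big(\|V_x\|_3^2+\|U_x\|_2^2\big)dt\le C\big(\|V_0\|_3^2+\|U_0\|_2^2\big).
\]
It is the only solution for which the left side is small, and $(v-\bV,u-\hat u)\to0$ uniformly in $x$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Let $Z=U-\ln(1+bV_x)$. Since $u_x/v=(\partial_t+\partial_x)\ln v$, the integrated form of \eqref{moving} is
\begin{equation}\label{VZ}
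\begin{split}
V_t+V_x-Z_x-(bV_x)_x&=\partial_xN_1,\\
Z_t+Z_x-cV_x+dV_{xxx}&=N_2,
\end{split}
\end{equation}
where
\[
N_1=\ln(1+bV_x)-bV_x,\qquad N_2=-a\big[p(\bV+V_x)-p(\bV)-p'(\bV)V_x\big].
\]
Let $[V,Z]^2$ denote the left side of the estimate in the theorem, with $Z$ in place of $U$. It suffices to prove the theorem in the variables $(V,Z)$.

We first regard $N_1$ and $N_2$ as given, and claim that
\begin{equation}\label{linear}
\begin{split}
[V,Z]^2\le{}&C\big(\|V_0\|_3^2+\|Z_0\|_2^2\big)+C\int_0^\infty\big(\|N_1\|_3^2+\|N_2\|_1^2\big)dt\\
&+C\Big(\int_0^\infty\|N_2\|_{L^1}\,dt\Big)^2.
\end{split}
\end{equation}
Below, $\nu$ and $C$ are positive constants depending on the profile and the weight. With $K$ as in Lemma \ref{energy}, put
\begin{gather*}
\cE_0=\|V\|^2+\langle K^{-1}Z,Z\rangle,\qquad\cE_1=d\|V_{xxx}\|^2+\|Z_{xx}\|^2,\\
\cE_2=\langle V,Z_x\rangle-\langle V_{xxx},Z_{xx}\rangle.
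\end{gather*}
The quantity $\cE_0$ is equivalent to $\|V\|^2+\|Z\|_{-1}^2$, and $\|K^{-1}Z\|_{L^\infty}\le C\cE_0^{1/2}$. The computation that gave \eqref{identity} now yields
\[
\frac{d\cE_0}{dt}+\nu\|V_x\|^2\le C\|N_1\|^2+C\|N_2\|_{L^1}\cE_0^{1/2}.
\]
In the derivative of $\cE_1$ the coupling terms of highest order cancel, leaving
\[
\frac12\frac{d\cE_1}{dt}=-d\big\langle\partial_x^4V,\partial_x^3(bV_x+N_1)\big\rangle-\big\langle\partial_x^3Z,\partial_x(cV_x+N_2)\big\rangle.
\]
Hence
\[
\frac{d\cE_1}{dt}+\nu\|\partial_x^4V\|^2\le C\big(\|V_x\|_2^2+\|N_1\|_3^2\big)+C\big(\|V_x\|_1+\|N_2\|_1\big)\|Z_x\|_2.
\]
The functional $\cE_2$ is a compensating term of Kawashima type \cite{Ka}. For $j=0$ and $j=2$, we have
\[
\begin{split}
\frac d{dt}\langle\partial_x^jV,\partial_x^{j+1}Z\rangle={}&\|\partial_x^{j+1}Z\|^2+\big\langle\partial_x^{j+1}(bV_x+N_1),\partial_x^{j+1}Z\big\rangle\\
&-\big\langle\partial_x^{j+1}V,\partial_x^j(cV_x+N_2)\big\rangle-d\|\partial_x^{j+2}V\|^2.
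\end{split}
\]
Adding these, and moving one derivative off $N_2$ when $j=2$, we get
\[
-\frac{d\cE_2}{dt}+\nu\|Z_x\|_2^2\le C\big(\|V_x\|_3^2+\|N_1\|_3^2+\|N_2\|_1^2\big).
\]
Let $\cE=A\cE_0+\cE_1-\alpha\cE_2$, choosing first $\alpha$ small and then $A$ large. By interpolation, $\cE$ is equivalent to $\|V\|_3^2+\|Z\|_2^2$, and
\[
\frac{d\cE}{dt}+\nu\big(\|V_x\|_3^2+\|Z_x\|_2^2\big)\le C\big(\|N_1\|_3^2+\|N_2\|_1^2+\|N_2\|_{L^1}\cE^{1/2}\big).
\]
Integration in time proves \eqref{linear}.

On a bounded time interval, the same estimates with $m=1$, together with Gronwall's inequality, give uniform bounds when $(b,c)$ is replaced by any convex combination of $(b,c)$ and $(1,1)$. The constant-coefficient problem is solved by Fourier transform. So by the method of continuity the linear problem has a unique solution, with $(V,Z)\in L^2_{\rm loc}(H^4\times H^3)$ and $(V_t,Z_t)\in L^2_{\rm loc}(H^2\times H^1)$.

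Each nonlinearity has the form $V_x^2\,\Theta(x,V_x)$, where $\Theta$ and its derivatives are bounded for small $|V_x|$. Thus when $\|V\|_3$ is small,
\[
\|N_1\|_3+\|N_2\|_1\le C\|V_x\|_2\|V_x\|_3,\qquad\|N_2\|_{L^1}\le C\|V_x\|^2,
\]
with the corresponding bounds for differences. By \eqref{linear}, the iteration for \eqref{VZ} is a contraction on a small ball in the norm $[\,\cdot\,,\cdot\,]$. This proves existence, uniqueness and the estimate.

Finally, $\|V_x\|^2+\|Z_x\|^2$ is integrable over $t\in(0,\infty)$, and by \eqref{VZ} so is its derivative. It therefore tends to zero. Since $V_x$ and $Z_x$ are bounded in $H^2$ and $H^1$ respectively, interpolation shows that $V_x$, $V_{xx}$ and $Z_x$ tend to zero uniformly. The same is then true of $U_x$.
\end{proof}

\section{Discussion and Open Problems}\label{discussion}

For the class of all ideal gases, the range of $d/d_*$ that guarantees stability is now determined. For an adiabatic gas our answer is complete only when $d\le1$. When $d>1$, Theorems \ref{four} and \ref{strong} leave undecided the bounded interval of Mach numbers
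\[
\frac d{d-1}<M^2<1+(64d)^{(\gamma+3)/2}.
\]
The constants in those two theorems are not optimal. The pressure laws \eqref{pdelta} do not satisfy $p'''\le0$, and we do not know whether any law with $p'''\le0$ admits an unstable shock. Formally, this question contains that of the stability of KdV--Burgers shocks for arbitrary dispersion, which arises in the limit $v_+\to1$ with $d/d_*$ fixed.

Theorem \ref{nonlin} requires perturbations of zero mass. For weak shocks this restriction was removed in \cite{HKKL}, and it would be of interest to remove it at large amplitude as well.

\end{document}
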